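\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bk{{\bf k}}\def\bu{{\bf u}}\def\by{{\bf y}}\def\bq{{\bf q}}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\TT{\mathbb T}\def\FF{\mathbb F}
\def\ex{{\rm ex}}\def\fr{{\rm fr}}\def\ep{\varepsilon}
\def\U{\mathcal U}\def\oU{\overline{\mathcal U}}\def\cL{\mathcal L}\def\V{\mathcal V}
\def\hy{\widehat y}\def\fa{\mathfrak a}\def\fd{\mathfrak d}\def\ft{\mathfrak t}
\def\Newt{{\rm Newt}}

\title{Uniqueness of cluster structures on Poisson CGL extensions}
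\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each presentation of a Poisson algebra $R$ as a Poisson CGL extension produces a seed whose upper cluster algebra is $R$. We prove that the resulting cluster structure does not depend on the presentation, symmetric or not. More generally, it is the only full rank upper cluster structure on the ring $R$ that has these frozen variables, a reddening sequence, and optimized seeds. Consequently, mutation classes classify Poisson CGL extensions up to isomorphism, and the polynomial automorphisms of $R$ preserving the frozen divisor form a finite extension of a torus.
\end{abstract}

\tableofcontents

\section{Introduction and statements of main results}

\subsection{Introduction}
K. Goodearl and M. Yakimov \cite{GY} constructed a cluster structure on a symmetric Poisson CGL extension $R$, under mild conditions on scalars. Z. Liu, J.-H. Lu and Y. Mi \cite{LLM} computed its mutation matrices, and showed that a Poisson CGL extension which need not be symmetric still carries a seed with upper cluster algebra $R$.

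Both constructions start from an ordered set of polynomial generators, and one Poisson algebra usually has many such sets. For the coordinate ring of a Schubert cell, every reduced word gives one. It is thus a basic question whether the cluster structure belongs to $R$ or only to a presentation of $R$. For a symmetric presentation, \cite[Theorem 11.1]{GY} shows that certain re-orderings of the \emph{same} generators, indexed by a set $\Xi_n$ of permutations, give mutation equivalent seeds. Presentations with different generators have been compared in Lie theoretic cases, by computing the effect of each braid move \cite{BFZ,SW}. Comparisons of cluster structures on braid varieties \cite{CGGSSS} and on positroid varieties \cite{Wu} likewise rest on models specific to those varieties. Uniqueness cannot be taken for granted: Y. Zhou \cite{Zhou} found a cluster variety with two inequivalent cluster structures.

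In this paper we answer the question for all Poisson CGL extensions. We deduce the answer from a rigidity theorem that makes no reference to a Poisson bracket or to a second presentation. It says that the affine space ${\rm Spec}\,R$, together with the divisor of the frozen variables, determines the cluster structure among all those satisfying two standard conditions from the work of M. Gross, P. Hacking, S. Keel and M. Kontsevich \cite{GHKK}.

The proof has three steps.

1) Two cluster structures with the same ring and the same frozen variables have the same volume form up to a scalar. Inclusions of Newton polytopes therefore have the same meaning in all clusters of both structures.

2) If the row of a frozen variable has constant sign, a Newton polytope argument shows that the neighbours of that variable are cluster variables in both structures.

3) After such a common variable is frozen, all the hypotheses hold again, and one repeats.

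The description of toric valuations through the volume form, used in 1), is due to Gross, Hacking and Keel \cite{GHK}. The idea of recognizing a distinguished function from its extreme terms is in the spirit of F. Qin's compatibly pointed elements \cite{Qin} and of the valuative independence theorem of \cite{CMMM}, although we use neither result. Step 3) relies on results of G. Muller \cite{Mu} and of P. Cao and F. Li \cite{CL1,CL2}.

We do not prove uniqueness without the two conditions on the competing structure. That problem is closely related to the reachability conjectures for rigid objects and real simple modules, which are not settled here. For seeds coming from CGL presentations we prove that both conditions always hold, so our results on presentations, isomorphisms and automorphisms are unconditional.

\subsection{Statements of main results}\label{ss:main}
Let $\bk$ be a field of characteristic $0$, and let $\TT$ be a split $\bk$-torus with Lie algebra $\ft$.

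\begin{definition}\cite[$\S$5.1]{GY}
Let $R$ be a Poisson algebra on which $\TT$ acts rationally by Poisson automorphisms. A \emph{CGL presentation} of $R$ is a sequence $(x_1,\ldots,x_n)$ of weight vectors, of weights $\chi_1,\ldots,\chi_n$, such that $R$ is the polynomial ring $\bk[x_1,\ldots,x_n]$ and
\[
\{x_k,a\}=h_k(a)\,x_k+\delta_k(a),\qquad a\in R_{k-1}:=\bk[x_1,\ldots,x_{k-1}].
\]
Here $h_k\in\ft$ satisfies $\lambda_k:=\chi_k(h_k)\neq0$, and $\delta_k$ is a locally nilpotent derivation of $R_{k-1}$. If such a presentation exists, $R$ is a \emph{$\TT$-Poisson CGL extension}.
\hfill$\diamond$
\end{definition}

After a rescaling of the generators, a presentation gives a seed $(\by,M)$ in ${\rm Frac}(R)$, recalled in $\S$\ref{ss:CGL}. Its mutation class $\Sigma_R$ satisfies $\oU(\Sigma_R)=R$, where $\oU$ denotes the upper cluster algebra with no frozen variables inverted. The frozen variables $y_j$, $j\in\fr$, are the homogeneous Poisson prime elements of $R$, up to scalars. Set
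\[
D_R=\Big\{\prod_{j\in\fr}y_j=0\Big\}\subset{\rm Spec}\,R .
\]

\begin{definition}
Let $\Sigma$ be a mutation class of seeds, with mutable indices $\ex$ and frozen indices $\fr$.

1) A vector is \emph{sign-coherent} if its entries are all $\geq0$ or all $\leq0$. An index $j\in\fr$ is \emph{optimizable} if the $j^{\rm th}$ row of the mutation matrix is sign-coherent in some seed of $\Sigma$.

2) $\Sigma$ is \emph{admissible} if its mutation matrices have full rank, their principal parts have reddening sequences, and every frozen index is optimizable.

3) A \emph{sign function} is a map $\sigma:\ex\to\{\pm1\}$ with $\sigma_k=\sigma_l$ whenever $M_{kl}\neq0$. We also regard $\sigma$ as a diagonal matrix.

4) A class $\Sigma'$ is \emph{equivalent} to $\Sigma$ if, up to a re-ordering, it contains a seed
\[
\big((c_1u_1,\ldots,c_nu_n),\ M\sigma\big),
\]
where $(\bu,M)\in\Sigma$, $\sigma$ is a sign function, and $c\in(\bk^\times)^n$ satisfies $\prod_ic_i^{M_{ik}}=1$ for all $k\in\ex$.
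\hfill$\diamond$
\end{definition}

Mutation commutes with $M\mapsto M\sigma$, and a rescaling $c$ as in 4) multiplies every cluster variable by a scalar. Equivalent classes thus have the same cluster variables and the same clusters, up to scalars. Following \cite{LLM}, we call $\Sigma$ \emph{$\TT$-Poisson} if all its extended clusters are log-canonical and consist of weight vectors.

\begin{main}\label{thm:A}
Let $R$ be any $\TT$-Poisson CGL extension, and let $\Sigma_R$ be defined by one of its presentations.

1) $\Sigma_R$ is admissible.

2) Let $\Sigma'$ be an admissible class in ${\rm Frac}(R)$ with $\oU(\Sigma')=R$. Assume either that its frozen variables are the $y_j$, $j\in\fr$, up to scalars, or that $\Sigma'$ is $\TT$-Poisson. Then $\Sigma'$ is equivalent to $\Sigma_R$.

3) Any two CGL presentations of $R$ define equivalent classes of seeds.
\end{main}

No symmetry and no condition on the scalars $\lambda_k$ is assumed. For symmetric presentations, the existence of reddening sequences, and indeed of maximal green sequences, is a theorem of Yakimov \cite{Yak}.

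Theorem~\ref{thm:A} turns the mutation matrix into a complete invariant.

\begin{main}\label{thm:B}
Let $R$ and $R'$ be Poisson CGL extensions, with seeds $(\by,M)$ and $(\by',M')$.

1) The pairs $({\rm Spec}\,R,D_R)$ and $({\rm Spec}\,R',D_{R'})$ are isomorphic if and only if $M'$ is mutation equivalent to $M$, up to a re-ordering and a sign function.

2) Suppose that the two tori are the same torus $\TT$. Then $R\cong R'$ as $\TT$-Poisson algebras if and only if some seed of $\Sigma_R$, suitably re-ordered, has the same Poisson coefficient matrix and the same weights as $\by'$, and has mutation matrix $M'\sigma$ for a sign function $\sigma$.

3) Let $G_R$ be the group of all $\bk$-algebra automorphisms of $R$ preserving $D_R$. Every element of $G_R$ permutes the cluster variables and the clusters, up to scalars. The rescalings of $\by$ by
\[
H=\Big\{c\in(\bk^\times)^n:\ \prod_ic_i^{M_{ik}}=1\ \mbox{for all}\ k\in\ex\Big\}\cong(\bk^\times)^{|\fr|}
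\]
form a normal subgroup of finite index in $G_R$.
\end{main}

In particular, 1) applies to the Berenstein--Fomin--Zelevinsky matrices of signed words in every symmetrizable Kac--Moody type, since these are mutation matrices of Poisson CGL extensions \cite[$\S$5.4]{LLM}. Part 3) may be compared with the rigidity of Poisson automorphisms proved by J. Levitt and M. Yakimov \cite{LY}. Here the automorphisms are not assumed to preserve a bracket or a grading.

\subsection{Notation and conventions}
The $k^{\rm th}$ column of $M$ is $M_k$, and $\bu^p=\prod_iu_i^{p_i}$ for $p\in\ZZ^n$. We write $\cL(\bu)=\bk[u_1^{\pm1},\ldots,u_n^{\pm1}]$. A \emph{monomial} in $\bu$ is an element $c\,\bu^p$ with $c\in\bk^\times$ and $p\in\ZZ^n$. The Newton polytope of a non-zero $f\in\cL(\bu)$ is $\Newt_\bu(f)$. We write $f\sim g$ if $f\in\bk^\times g$.

\section{Cluster algebra preliminaries}

\subsection{Seeds of full rank}
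Let $\FF$ be a purely transcendental extension of $\bk$ of degree $n$, and let $[1,n]=\ex\sqcup\fr$. A \emph{seed} $(\bu,M)$ consists of a free generating set $\bu$ of $\FF$ and an integer $n\times\ex$ matrix $M$ with skew-symmetrizable principal part. Set $\hy_k=\bu^{M_k}$. The mutation $\mu_k$ replaces $u_k$ by
\[
u_k^*=u_k^{-1}\,\bu^{[-M_k]_+}(1+\hy_k),
\]
where $[\,\cdot\,]_+$ is the entrywise positive part. It replaces $\hy_k$ by $\hy_k^{-1}$, and for $l\neq k$ it acts by
\begin{equation}\label{eq:yhat}
\hy_l\longmapsto\hy_l\,\hy_k^{[M_{kl}]_+}(1+\hy_k)^{-M_{kl}}.
\end{equation}

Let $\Sigma$ be a mutation class of full rank, and let $\U=\U(\Sigma)$ be the intersection of the rings $\cL(\bu)$ over all its seeds. By \cite[Corollary 1.9]{BFZ}, for any one seed,
\begin{equation}\label{eq:upper}
\U=\cL(\bu)\cap\bigcap_{k\in\ex}\cL(\mu_k\bu).
\end{equation}
If $f=\sum_mf_mu_k^m$, with each $f_m$ Laurent in the other variables, then
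\begin{equation}\label{eq:div}
f\in\cL(\mu_k\bu)\iff(1+\hy_k)^{-m}\ \mbox{divides}\ f_m\ \mbox{for all}\ m<0.
\end{equation}

For $j\in\fr$, let $\nu_j$ be the valuation of $\FF$ given by the order in $u_j$. It is the same for all seeds, because no exchange binomial is divisible by $u_j$. One has
\[
\oU(\Sigma)=\{f\in\U:\ \nu_j(f)\geq0\ \mbox{for all}\ j\in\fr\}.
\]
The \emph{freezing} of $(\bu,M)$ at $k\in\ex$ is obtained by deleting the column $M_k$. Its mutation class is denoted by $\Sigma^k$ when the seed is understood.

\begin{lemma}\label{le:basic}
1) $\bu^p\in\U$ if and only if $p_k\geq0$ for all $k\in\ex$.

2) The units of $\U$ are the monomials in the frozen variables, and each $u_i$ is irreducible in $\oU(\Sigma)$.

3) $\U(\Sigma^k)=\U[u_k^{-1}]$. An element of this ring whose expansion in $\bu$ has no negative power of $u_k$ lies in $\U$.
\end{lemma}

\begin{proof}
By full rank $\hy_k\neq1$, so $1+\hy_k$ does not divide a monomial. This and \eqref{eq:div} give 1). Part 2) follows from 1), since the factors of a monomial in $\cL(\bu)$ are monomials. Part 3) follows by comparing \eqref{eq:upper} for $\Sigma$ and $\Sigma^k$ and using \eqref{eq:div}.
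\end{proof}

\subsection{$g$-vectors and reddening sequences}
Let $B$ be the principal part of $M$. A \emph{reddening sequence} for $B$ is a sequence of mutations after which the $C$-matrix has no positive entry. We use three known facts.

\medskip\noindent
{\bf (F1)} \cite{FZ,GHKK} For every cluster variable $X$, seed $(\bu,M)$ and sign $\ep=\pm1$, one has
\[
X=\bu^{g}\,P(\hy_k^{\,\ep}:k\in\ex),
\]
where $P$ is a polynomial with constant term $1$. We write $g=g^\ep(X;\bu)$. Its $\ex$-part is the $g$-vector of $X$ with respect to $\ep B$. If $\ep B$ has a reddening sequence, then for each $k\in\ex$ there is an $X$ for which this $\ex$-part is $-e_k$.

\medskip\noindent
{\bf (F2)} \cite{Mu}, \cite[$\S$4.2]{CL1} The existence of a reddening sequence is preserved by mutation and by passing to principal submatrices. It is also preserved by $B\mapsto-B$, as one sees by reversing the sequence. If $\ex=I\sqcup J$, the block $B_{I\times J}$ has entries of one sign, and $B_{I\times I}$ and $B_{J\times J}$ have reddening sequences, then so does $B$.

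\medskip\noindent
{\bf (F3)} \cite[$\S$4]{CL2} Fix a seed and a subset $I\subset\ex$.

(a) Given $X$ and $\ep$, mutations in $I$ lead to a seed $(\bu,M)$ with $g^\ep(X;\bu)_i\geq0$ for all $i\in I$.

(b) If $j\in\fr$ is optimizable, mutations in $I$ lead to a seed in which $(M_{ji})_{i\in I}$ is sign-coherent.

\medskip
Statement (a) is the enough $g$-pairs property. It is combined here with the rule for changing the initial seed, under which a mutation in $I$ transforms the $I$-coordinates of a $g$-vector among themselves. Statement (b) is the same property for cluster monomials and the matrix $\pm B^t$, because a frozen row mutates by the rule for $g$-vectors of $B^t$.

\begin{lemma}\label{le:signs}
Suppose that $\Sigma$ has a reddening sequence and that $j\in\fr$ is optimizable. For every sign function $\sigma$ there is a seed with $\sigma_kM_{jk}\geq0$ for all $k\in\ex$.
\end{lemma}

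\begin{proof}
Start from a seed in which row $j$ is sign-coherent. Mutations in one connected component of $B$ change only the entries of the row in that component. By (F2), it therefore suffices to reverse the sign of the row $\rho$ when $B$ is connected. If $\rho\geq0$, a reddening sequence with final $C$-matrix $C$ changes $\rho$ into $\rho C\leq0$, by \cite[Lemma 3.1]{CL1}. If $\rho\leq0$, apply this to $-M$.
\end{proof}

\section{A rigidity theorem for upper cluster structures}

Call two full rank classes $\Sigma$ and $\Sigma'$ in $\FF$ \emph{concordant} if $\oU(\Sigma)=\oU(\Sigma')$ and their frozen variables agree up to scalars. In this section $\Sigma$ and $\Sigma'$ are concordant, and are indexed so that $u_j'\sim u_j$ for $j\in\fr$.

The two classes have the same ring $\U$, obtained by inverting the frozen variables. They also have the same valuations $\nu_j$, because $\nu_j(f)$ is the largest $m$ with $f\in u_j^m\,\oU$. A \emph{chart} is an extended cluster of either class.

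\subsection{Toric valuations}
For a chart $\bu$ and $0\neq a\in\ZZ^n$, the \emph{toric valuation} $v_a$ of $\FF$ is defined by
\[
v_a(f)=\min\{a\cdot p:\ p\in\Newt_\bu(f)\},\qquad 0\neq f\in\cL(\bu).
\]

\begin{lemma}\label{le:toric}
The set $\V$ of toric valuations is the same for all charts.
\end{lemma}

\begin{proof}
Let $\Omega_\bu=d\log u_1\wedge\cdots\wedge d\log u_n$. The toric valuations are exactly the divisorial valuations along which $\Omega_\bu$ has a pole \cite[Lemma 1.8]{GHK}. We recall the reason. Let $v$ be divisorial and put $a=(v(u_i))_i$. If $a=0$, there is no pole. Otherwise a monomial change of variables gives $v(u_1)>0$ and $v(u_i)=0$ for $i>1$. The form then has at most a simple pole, with residue a non-zero multiple of $d\log\bar u_2\wedge\cdots\wedge d\log\bar u_n$. This residue is non-zero precisely when $\bar u_2,\ldots,\bar u_n$ are algebraically independent, that is, when $v=v_a$.

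A mutation changes $\Omega_\bu$ by a sign. It remains to show that $J=\Omega_{\bu'}/\Omega_\bu$ is constant when $\bu$ belongs to $\Sigma$ and $\bu'$ to $\Sigma'$.

By \eqref{eq:upper} for $\Sigma'$, the ring $\U$ is a Krull domain, defined by the height one localizations of finitely many rings $\cL(\bu'')$ with $\bu''$ in $\Sigma'$. Every height one localization of $\U$ occurs in this defining family \cite[Theorem 12.3]{Mat}. Now $\cL(\bu)=\U[(u_1\cdots u_n)^{-1}]$. Hence each height one localization $\mathcal O$ of $\cL(\bu)$ is also a localization of some $\cL(\bu'')$. Both $\Omega_\bu$ and $\Omega_{\bu''}$ generate the module of $n$-forms of $\mathcal O$, so $J\in\mathcal O^\times$. Thus $J$ is a unit of $\cL(\bu)$.

This holds for all $\bu$ in $\Sigma$, so $J$ is a monomial in the frozen variables. Both forms have a simple pole along each $\nu_j$. Therefore $\nu_j(J)=0$ for all $j\in\fr$, and $J\in\bk^\times$.
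\end{proof}

Write $f\preceq g$ if $v(f)\geq v(g)$ for all $v\in\V$. For non-zero $f,g\in\cL(\bu)$, this means $\Newt_\bu(f)\subset\Newt_\bu(g)$. An inclusion can thus be checked in one chart and used in another. We shall use it in the following form.

\begin{lemma}\label{le:test}
If $g$ is a monomial in a chart $\bu$, $f\in\cL(\bu)$, and $f\preceq g$, then $f\in\bk g$.
\end{lemma}

\begin{proof}
The polytope $\Newt_\bu(g)$ is a point.
\end{proof}

\subsection{Derivations and Poisson brackets}
Let $\fd_\bu$ be the $\bk$-span of the derivations $u_i\,\partial/\partial u_i$. If $\xi\in\fd_\bu$, and if $\{\,,\,\}$ is a Poisson bracket for which $\bu$ is log-canonical, then
\begin{equation}\label{eq:small}
\xi f\preceq f\qquad\mbox{and}\qquad\{f,g\}\preceq fg,\qquad f,g\in\FF^\times.
\end{equation}
This is clear on $\cL(\bu)$, and it extends to $\FF$ by the Leibniz rule.

For a seed $(\bu,M)$ of $\Sigma$, set
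\[
\fa(\Sigma)=\{\xi\in\fd_\bu:\ \xi\hy_k=0\ \mbox{for all}\ k\in\ex\}.
\]
For $\xi\in\fd_\bu$, one has $\xi\hy_k=0$ if and only if $u_k^*$ is an eigenvector of $\xi$. By \eqref{eq:yhat}, $\fa(\Sigma)$ is therefore independent of the seed. It consists of the derivations for which all cluster and frozen variables are eigenvectors. In particular, it preserves $\U(\Sigma)$.

\begin{lemma}\label{le:a}
Let $\Sigma_1$ and $\Sigma_2$ be full rank classes with the same ring $\U$ and the same toric valuations. Then $\fa(\Sigma_1)=\fa(\Sigma_2)$.
\end{lemma}

\begin{proof}
Let $\xi\in\fa(\Sigma_1)$, and let $g$ belong to an extended cluster $\bu'$ of $\Sigma_2$. Then $\xi g\in\U\subset\cL(\bu')$ and $\xi g\preceq g$. By Lemma~\ref{le:test}, $\xi g\in\bk g$. So $\xi\in\fa(\Sigma_2)$. The opposite inclusion is symmetric.
\end{proof}

We write $\fa=\fa(\Sigma)=\fa(\Sigma')$. Next we equip $\FF$ with an auxiliary Poisson bracket.

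\begin{lemma}\label{le:bracket}
There is a Poisson bracket on $\FF$ for which all charts are log-canonical, and there are rational numbers $d_k>0$ and $d_k'\neq0$, $k\in\ex$, such that
\begin{equation}\label{eq:compat}
\{u_i,\hy_k\}=\delta_{ik}\,d_k\,u_i\hy_k,\qquad
\{u_i',\hy_k'\}=\delta_{ik}\,d_k'\,u_i'\hy_k'
\end{equation}
in all seeds of $\Sigma$ and $\Sigma'$, respectively. Moreover, $k\mapsto{\rm sign}(d_k')$ is a sign function for $\Sigma'$.
\end{lemma}

\begin{proof}
Choose a seed $(\bu,M)$ of $\Sigma$ and positive integers $d_k$ with $d_kM_{kl}=-d_lM_{lk}$. By full rank, the rule $q(e_i,M_k)=\delta_{ik}d_k$ defines a bilinear pairing of $\QQ^n$ with the column span of $M$. It is skew-symmetric on that span, so it extends to a skew-symmetric form $q$ on $\QQ^n$. Put $\{u_i,u_l\}=q(e_i,e_l)u_iu_l$.

The first identity in \eqref{eq:compat} holds in this seed. By the exchange relation and \eqref{eq:yhat}, every adjacent cluster is then log-canonical and satisfies the same identity. This is the usual compatibility computation \cite{GSV}. Hence all seeds of $\Sigma$ have these properties, and $\U$ is a Poisson subalgebra of $\FF$.

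By \eqref{eq:small} and Lemma~\ref{le:test}, every extended cluster $\bu'$ of $\Sigma'$ is log-canonical. Its coefficients are rational, as one sees by comparing leading monomials in $\bu$. For $i\neq k$, both $u_k'$ and its mutation are log-canonical with $u_i'$, which forces $\{u_i',\hy_k'\}=0$. This gives the second identity in \eqref{eq:compat}. As before, $d_k'$ does not depend on the seed.

The derivations $u_i^{-1}\{u_i,\cdot\}$ and $\fa$ together span $\fd_\bu$. Indeed, a vector annihilated by $\fa$ has the form $Mr$, and $q(e_k,Mr)=d_kr_k$. So a Poisson central element of $\FF$ that is killed by $\fa$ is constant. Since $\hy_k'$ is non-constant and is killed by $\fa$, we get $d_k'\neq0$.

Finally, skew-symmetry of $\{\hy_l',\hy_k'\}$ gives $d_k'M'_{kl}=-d_l'M'_{lk}$. If $M'_{kl}\neq0$, then $M'_{lk}$ has the opposite sign, so $d_k'$ and $d_l'$ have the same sign.
\end{proof}

\subsection{A common cluster variable}

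\begin{proposition}\label{pr:common}
Let $j\in\fr$ and $\ep=\pm1$. Let $(\bu,M)\in\Sigma$ and $(\bu',M')\in\Sigma'$ satisfy
\[
\ep M_{jl}\geq0\qquad\mbox{and}\qquad\ep M'_{jl}/d_l'\geq0,\qquad l\in\ex.
\]
If $M_{jk}\neq0$, then $u_k\sim u_i'$ for some $i\in\ex$.
\end{proposition}

\begin{proof}
Choose a positive integer $N$ for which all exponents in
\[
z=\prod_{l\in\ex}u_l^{N\ep M_{jl}/d_l},\qquad
z'=\prod_{l\in\ex}(u_l')^{N\ep M'_{jl}/d_l'}
\]
are integers. They are non-negative, so $z,z'\in\U$.

Let $E=u_j'\,\partial/\partial u_j'\in\fd_{\bu'}$. By \eqref{eq:compat}, the element $(z')^{-1}\{z',\cdot\}-N\ep E$ of $\fd_{\bu'}$ kills every $\hy_l'$. It therefore lies in $\fa$, and so it also kills every $\hy_l$. On the other hand,
\[
\nu_j\big(Ef/f-\nu_j(f)\big)>0,\qquad f\in\FF^\times.
\]
This is clear for $f\in\cL(\bu')$, and the expression in parentheses is additive under products. Take $f=\hy_l$, for which $\nu_j(f)=M_{jl}$. Since $\nu_j(z')=0$, we obtain
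\[
\nu_j\big(\hy_l^{-1}\{z',\hy_l\}-N\ep M_{jl}\,z'\big)>0,\qquad l\in\ex.
\]
Expand $z'=\sum_pc_p\bu^p$. By \eqref{eq:compat}, the last expression in parentheses equals
\[
\sum_pc_p\,(d_lp_l-N\ep M_{jl})\,\bu^p .
\]
Choose $p$ with $c_p\neq0$ and $p_j=0$, which is possible because $\nu_j(z')=0$. Then $p_l=N\ep M_{jl}/d_l$ for all $l\in\ex$. So $\bu^p=z\phi$ for a monomial $\phi$ in the frozen variables.

Thus $z\phi\preceq z'$, as seen in the chart $\bu$. In the chart $\bu'$, the element $z'$ is a monomial and $z\phi$ is a Laurent polynomial. By Lemma~\ref{le:test}, $z\phi\sim z'$.

If $M_{jk}\neq0$, then $u_k$ divides the unit $z$ of $\cL(\bu')$. So $u_k$ is a monomial in $\bu'$. The exponents of the frozen variables in this monomial vanish, since $\nu_l(u_k)=0$ for $l\in\fr$. The other exponents are non-negative by Lemma~\ref{le:basic}. As $u_k$ is irreducible in $\oU$, we get $u_k\sim u_i'$ for some $i\in\ex$.
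\end{proof}

\subsection{Freezing a common cluster variable}
Let $(\bu,M)\in\Sigma$ and $(\bu',M')\in\Sigma'$ be seeds with $u_k'\sim u_k$ for some $k\in\ex$. Put $I=\ex\setminus\{k\}$, and let $\Sigma^k$ and $\Sigma'^k$ be the two freezings. By Lemmas~\ref{le:basic} and~\ref{le:a},
\[
\U(\Sigma^k)=\U(\Sigma'^k)=\U[u_k^{-1}],\qquad\fa(\Sigma^k)=\fa(\Sigma'^k).
\]

By full rank there is $w\in\ZZ^n$ with $w\cdot M_l=0$ for $l\in I$ and $w\cdot M_k\neq0$. The derivation $\xi=\sum_iw_iu_i\,\partial/\partial u_i$ lies in $\fa(\Sigma^k)$ but not in $\fa$. It defines a $\ZZ$-grading of $\U[u_k^{-1}]$, which we call the \emph{degree}. It has the following properties.

\begin{itemize}
\item All variables of $\Sigma^k$ and $\Sigma'^k$ are homogeneous.
\item The elements $\hy_l$ and $\hy_l'$, $l\in I$, have degree $0$.
\item The elements $\hy_k$ and $\hy_k'$ have non-zero degrees. By \eqref{eq:yhat}, these degrees are unchanged by mutations in $I$.
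\item The valuation $v_w\in\V$ gives the lowest degree occurring in an element.
\end{itemize}

\begin{proposition}\label{pr:freeze}
The classes $\Sigma^k$ and $\Sigma'^k$ are concordant.
\end{proposition}

\begin{proof}
Let $\nu_k$ and $\nu_k'$ be the orders in $u_k$ with respect to $\bu$ and $\bu'$. We must show that $\nu_k=\nu_k'$. Both are toric in the chart $\bu'$, and both take the value $1$ on $u_k$. It is enough to show that $\nu_k(u_i')=0$ for $i\neq k$.

Suppose that $\nu_k(u_i')<0$. The coefficient of the lowest power of $u_k$ in the expansion of $u_i'$ is homogeneous. By \eqref{eq:div} it is divisible by $1+\hy_k$, which is not homogeneous. This is impossible in a $\ZZ$-graded domain.

Suppose that $\nu_k(u_i')>0$. Then $u_i'/u_k\in\U$ by Lemma~\ref{le:basic} 3), and this contradicts Lemma~\ref{le:basic} 1) for $\bu'$.
\end{proof}

The next result is the main step of the proof.

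\begin{proposition}\label{pr:sink}
Suppose that $\Sigma'$ has a reddening sequence. If $k$ is optimizable in $\Sigma^k$, then it is optimizable in $\Sigma'^k$.
\end{proposition}

\begin{proof}
After mutations in $I$, we may assume that $(M_{kl})_{l\in I}$ is sign-coherent. Then so is $(M_{lk})_{l\in I}$. For a suitable $\ep=\pm1$, the exchange relation therefore reads
\begin{equation}\label{eq:sink}
u_ku_k^*=\phi_0(1+\zeta),\qquad\zeta=\hy_k^{\,\ep},
\end{equation}
where $\phi_0$ is a monomial in the frozen variables of $\Sigma$. Replacing $w$ by $-w$ if necessary, assume that $\zeta$ has positive degree. Let $\ep'$ be the sign for which $(\hy_k')^{\ep'}$ has positive degree.

\medskip\noindent
\emph{Step 1. Up to a unit of $\U$, the element $u_k^*$ is a cluster variable of $\Sigma'$.}

By (F1) and (F2), there is a cluster variable $X$ of $\Sigma'$ of the form
\[
X=\frac{\phi}{u_k}\,P\big((\hy_l')^{\ep'}:l\in\ex\big),
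\]
where $\phi$ is a unit of $\U$ and $P$ is a polynomial with constant term $1$. The $\hy_l'$ are algebraically independent. So $\phi/u_k$ is a term of $X$ in the chart $\bu'$, and it has the lowest degree. Hence
\begin{equation}\label{eq:low}
\phi/u_k\preceq X\qquad\mbox{and}\qquad v_w(\phi/u_k)=v_w(X).
\end{equation}
Set
\[
x=\frac{\phi}{u_k}(1+\zeta)=\frac{\phi}{\phi_0}\,u_k^*\in\U .
\]
In the chart $\mu_k\bu$, both $x$ and $\zeta$ are monomials. Let $p_0$ and $\beta\neq0$ be their exponents, and let $\Pi$ be the Newton polytope of $X$ in this chart.

If a toric valuation $v_a$ of this chart satisfies $a\cdot\beta\geq0$, then $v_a(1+\zeta)=0$. For such $a$, \eqref{eq:low} gives
\[
a\cdot p_0=v_a(\phi/u_k)\geq v_a(X)=\min_{p\in\Pi}a\cdot p .
\]
These inequalities define the rational polyhedron $\Pi+\mathbb R_{\geq0}\beta$. Thus $p_0=p+t\beta$ with $p\in\Pi$ and $t\geq0$.

By Lemma~\ref{le:toric}, $v_w=v_{a_0}$ in this chart for some $a_0$, and $a_0\cdot\beta>0$. By \eqref{eq:low}, $a_0\cdot p_0$ is the minimum of $a_0$ on $\Pi$. This forces $t=0$. Hence $x\preceq X$. Applying Lemma~\ref{le:test} in a chart containing $X$, we conclude that
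\begin{equation}\label{eq:X}
X\sim\frac{\phi}{u_k}(1+\zeta).
\end{equation}

\medskip\noindent
\emph{Step 2. The element $\zeta$ is a monomial in a suitable chart of $\Sigma'^k$.}

By (F3)(a), mutations in $I$ take $(\bu',M')$ to a seed $(\bu'',M'')$ such that $g=g^{-\ep'}(X;\bu'')$ has $g_i\geq0$ for all $i\in I$. In particular,
\[
(\bu'')^g\in\U[u_k^{-1}]\subset\cL(\bu).
\]
By (F1), $(\bu'')^g$ is a term of $X$ of the highest degree. By \eqref{eq:X}, the homogeneous component of $X$ of the highest degree is a scalar multiple of $\phi\zeta/u_k$. So $(\bu'')^g\preceq\phi\zeta/u_k$. The right-hand side is a monomial in $\bu$, and Lemma~\ref{le:test} gives $(\bu'')^g\sim\phi\zeta/u_k$. Therefore
\[
\zeta\sim(\bu'')^\gamma,\qquad\gamma\neq0,\qquad\gamma_i\geq0\ \mbox{for all}\ i\in I.
\]

\medskip\noindent
\emph{Step 3. The $k^{\rm th}$ row of $M''$ is sign-coherent on $I$.}

Apply \eqref{eq:div} to \eqref{eq:X} in the chart $\bu''$. The coefficient of $u_k^{-1}$ must be divisible by $1+\hy_k''$. If $\gamma_k\neq0$, this coefficient is a monomial, which is impossible. So $\gamma_k=0$, and $1+\hy_k''$ divides $1+\zeta$.

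The Newton polytopes of these two binomials are then parallel segments. Thus $M_k''$ is a multiple of $\gamma$, and $(M''_{lk})_{l\in I}$ is sign-coherent. By skew-symmetrizability, so is $(M''_{kl})_{l\in I}$.
\end{proof}

\subsection{Rooted seeds}

\begin{definition}
We define \emph{rooted} seeds by induction on $|\ex|$. A seed with $\ex=\emptyset$ is rooted. Otherwise, $(\bu,M)$ is rooted if there are $j\in\fr$ and $k\in\ex$ such that

1) the $j^{\rm th}$ row of $M$ is sign-coherent and $M_{jk}\neq0$;

2) the freezing of $(\bu,M)$ at $k$ is rooted, and $k$ is optimizable in its mutation class.
\hfill$\diamond$
\end{definition}

\begin{lemma}\label{le:same}
Let $(\bu,M)\in\Sigma$ and $(\bu',M')\in\Sigma'$ satisfy $u_i'=c_iu_i$, with $c_i\in\bk^\times$, for all $i$. Then $M'=M\sigma$ for a sign function $\sigma$, and $c^{M_k}=1$ for all $k\in\ex$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:div} in each seed to the mutation of the $k^{\rm th}$ variable of the other seed. This shows that $1+\hy_k$ and $1+\hy_k'$ divide each other in $\cL(\bu)$. They therefore differ by a monomial factor, which forces $\hy_k'=\hy_k^{\,\sigma_k}$ with $\sigma_k=\pm1$. Hence $M_k'=\sigma_kM_k$ and $c^{M_k}=1$. Since both matrices are skew-symmetrizable, $\sigma_k=\sigma_l$ whenever $M_{kl}\neq0$.
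\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\Sigma'$ be an admissible class. There is a finite set $\mathcal C(\Sigma')$ of extended clusters of $\Sigma'$ with the following property. If $(\bu,M)$ is a rooted seed of full rank whose class $\Sigma$ is concordant with $\Sigma'$, then $\bu$ belongs to $\mathcal C(\Sigma')$ up to order and scalars. In particular, $\Sigma$ and $\Sigma'$ are equivalent.
\end{theorem}

\begin{proof}
We use induction on $|\ex|$. The case $\ex=\emptyset$ is trivial.

For each $j\in\fr$ and each sign function $\sigma$ of $\Sigma'$, fix a seed $S(j,\sigma)$ of $\Sigma'$ as in Lemma~\ref{le:signs}. These seeds have finitely many freezings at one index. Let $\mathcal C(\Sigma')$ be the union of the sets $\mathcal C(\Sigma'')$, where $\Sigma''$ runs over the classes of those freezings that are admissible.

Let $(\bu,M)$ be rooted, with $j$ and $k$ as in the definition, and let $\ep$ be the sign of the $j^{\rm th}$ row. By Lemma~\ref{le:bracket}, $\sigma_l=\ep\,{\rm sign}(d_l')$ is a sign function. By Proposition~\ref{pr:common}, $u_k$ is a scalar multiple of a mutable variable of $S(j,\sigma)$. Re-index so that this is the $k^{\rm th}$ variable, and freeze both seeds at $k$.

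The classes $\Sigma^k$ and $\Sigma'^k$ are concordant by Proposition~\ref{pr:freeze}. The class $\Sigma'^k$ has full rank, and it has a reddening sequence by (F2). The indices in $\fr$ are optimizable in it by (F3)(b), and $k$ is optimizable in it by Proposition~\ref{pr:sink}. So $\Sigma'^k$ is admissible.

The freezing of $(\bu,M)$ at $k$ is rooted. By induction, $\bu$ lies in $\mathcal C(\Sigma'^k)\subset\mathcal C(\Sigma')$ up to order and scalars. The last assertion follows from Lemma~\ref{le:same}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A} on the uniqueness of cluster structures}

\subsection{The seed of a presentation}\label{ss:CGL}
Fix a CGL presentation of $R$. By \cite[Theorem 5.5]{GY}, it determines a sequence $\by=(y_1,\ldots,y_n)$ of weight vectors and a successor map $s$. This map satisfies $j<s(j)\leq+\infty$ and is injective on $\ex=\{j:s(j)<+\infty\}$. One has $y_m=x_m$ if $m\notin s(\ex)$, and
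\[
y_{s(j)}=y_jx_{s(j)}-c_{s(j)},\qquad c_{s(j)}\in R_{s(j)-1},\quad j\in\ex.
\]
The homogeneous Poisson prime elements of $R$ are the scalar multiples of the $y_j$ with $j\in\fr=[1,n]\setminus\ex$. The sequence $\by$ is log-canonical. Let $\bq$ be its Poisson coefficient matrix, and let $\chi_\by$ be its row of weights.

We use the following results of \cite[Theorem A and $\S\S$3.3--3.6]{LLM}.

\medskip\noindent
{\bf (C1)} For $j\in\ex$, the element $c_{s(j)}$ is a polynomial in $y_j$ whose coefficients are Laurent polynomials in the other $y_i$ with $i<s(j)$. After a rescaling of the generators, its constant term is $y_{s(j)}\by^{M^0_j}$ for an integer vector $M^0_j$. In particular, $M^0_{s(j),j}=-1$, and $M^0_{ij}=0$ for $i=j$ and for $i>s(j)$.

\medskip\noindent
{\bf (C2)} One has $\bq M_j^0=-\lambda_{s(j)}e_j$ and $\chi_\by M_j^0=0$. The equations $\bq f=0$ and $\chi_\by f=0$ have no non-zero solution $f\in\bk^n$.

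\medskip\noindent
{\bf (C3)} If $\ep$ is a diagonal matrix of signs such that $M=M^0\ep$ is skew-symmetrizable, then the class $\Sigma_R$ of $(\by,M)$ is $\TT$-Poisson and $\oU(\Sigma_R)=R$.

\medskip
Such an $\ep$ always exists. Indeed, by (C2) and the skew-symmetry of $\bq$,
\[
\lambda_{s(k)}M^0_{kl}=-\lambda_{s(l)}M^0_{lk},\qquad k,l\in\ex.
\]
On each connected component of the principal part of $M^0$, the scalars $\lambda_{s(k)}$ are therefore proportional to non-zero integers $\ep_kd_k$ with $d_k>0$. The $d_k$ then skew-symmetrize $M^0\ep$. By (C1), $M$ has full rank.

Let $M^{(m)}$ consist of the columns $M_j$ with $s(j)\leq m$. Its first $m$ rows form the mutation matrix of $R_m$, and its other rows are zero.

\subsection{Admissibility}

\begin{proposition}\label{pr:adm}
The class $\Sigma_R$ is admissible, and the seed $(\by,M)$ is rooted.
\end{proposition}

\begin{proof}
We prove admissibility by induction on $n$. If $n\notin s(\ex)$, then $M$ is the matrix of $R_{n-1}$ with a zero row added, and there is nothing to prove.

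Suppose that $n=s(k)$. Put $S=R_{n-1}$ and $I=\ex\setminus\{k\}$. The class $\Sigma_S$ is admissible by induction, and $k$ is one of its frozen indices. Mutations of $(\by,M)$ in $I$ restrict to mutations in $\Sigma_S$. They do not change the $n^{\rm th}$ row, whose only non-zero entry is $-\ep_k$, in column $k$. In particular, $n$ is optimizable.

Since $k$ is optimizable in $\Sigma_S$, mutations in $I$ make the $k^{\rm th}$ row sign-coherent. By (F2), applied to $\ex=I\sqcup\{k\}$, the class $\Sigma_R$ has a reddening sequence.

Let $j\in\fr$ with $j\neq n$. We claim that
\begin{equation}\label{eq:claim}
\ep_kN_{jk}\geq0
\end{equation}
for every seed $(\bu,N)$ obtained from $(\by,M)$ by mutations in $I$.

Let $\nu$ be the valuation of ${\rm Frac}(S)$ attached to the frozen variable $y_k$ of $\Sigma_S$. Set
\[
b(\bu)=y_n\,\bu^{\ep_kN_k}.
\]
This is a monomial in the variables of $\Sigma_S$ other than $y_k$. By (C1), the inequality
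\begin{equation}\label{eq:cb}
\nu\big(c_n-b(\bu)\big)>0
\end{equation}
holds for $\bu=\by$. By \eqref{eq:yhat}, a mutation at $l\in I$ multiplies $\hy_k$ by
\[
(1+\hy_l^{-1})^{-N_{lk}}\quad\mbox{if}\ N_{lk}>0,\qquad\qquad
(1+\hy_l)^{-N_{lk}}\quad\mbox{if}\ N_{lk}<0,
\]
and leaves it unchanged if $N_{lk}=0$. When $N_{lk}\neq0$, the number $\nu(\hy_l)=N_{kl}$ has the sign opposite to that of $N_{lk}$. So in each case the factor is congruent to $1$ modulo elements of positive valuation. Hence \eqref{eq:cb} holds for all the seeds under consideration.

It follows that $b(\bu)$ is a term in the Laurent expansion of $c_n$. Since $c_n\in S=\oU(\Sigma_S)$, the exponent of the frozen variable $y_j$ in $b(\bu)$ is non-negative. This proves \eqref{eq:claim}.

By Lemma~\ref{le:signs} for $\Sigma_S$, we can choose $(\bu,N)$ with $\ep_kN_{jl}\geq0$ for all $l\in I$. Together with \eqref{eq:claim}, this shows that $j$ is optimizable. So $\Sigma_R$ is admissible.

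It remains to see that $(\by,M^{(m)})$ is rooted, which we do by induction on $m$. The matrix $M^{(1)}$ has no columns. If $m\notin s(\ex)$, then $M^{(m)}=M^{(m-1)}$. If $m=s(k)$, then $m$ is a frozen index for $M^{(m)}$, and the only non-zero entry of its row is in column $k$. The freezing at $k$ is $(\by,M^{(m-1)})$. In its class $k$ is optimizable, because $\Sigma_{R_{m-1}}$ is admissible.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{le:frozen}
Let $\Sigma'$ be a $\TT$-Poisson class of full rank with $\oU(\Sigma')=R$. Then its frozen variables are the $y_j$, $j\in\fr$, up to scalars.
\end{lemma}

\begin{proof}
Let $u_l'$ be a frozen variable of $\Sigma'$. It is a weight vector. It is prime, since $u_l'R$ is the set of elements of $R$ on which its valuation is positive. The derivation $(u_l')^{-1}\{u_l',\cdot\}$ belongs to $\fd_{\bu'}$ for every extended cluster $\bu'$ of $\Sigma'$, so it preserves $R$. Thus $u_l'$ is a homogeneous Poisson prime element, and $u_l'\sim y_j$ for some $j\in\fr$.

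Conversely, let $j\in\fr$, and let $\bu'$ be any extended cluster of $\Sigma'$. By (C2), the Hamiltonian derivations and $\ft$ span the space of derivations of ${\rm Frac}(R)$ over ${\rm Frac}(R)$. Hence $\ft$ and the derivations $(u_i')^{-1}\{u_i',\cdot\}$ span $\fd_{\bu'}$ over $\bk$.

As $y_j$ is a homogeneous Poisson prime element, it divides $\xi y_j$ in $\cL(\bu')$ for every $\xi\in\fd_{\bu'}$. By comparison of Newton polytopes, the quotient is constant. So $y_j$ is an eigenvector of all of $\fd_{\bu'}$, and is therefore a monomial in $\bu'$. This holds for all $\bu'$, so $y_j$ is a unit of $\U(\Sigma')$. Being irreducible in $R$, it is a scalar multiple of a frozen variable of $\Sigma'$, by Lemma~\ref{le:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part 1) is contained in Proposition~\ref{pr:adm}. In 2), the classes $\Sigma_R$ and $\Sigma'$ are concordant, either by assumption or by Lemma~\ref{le:frozen}. The seed $(\by,M)$ is rooted, so Theorem~\ref{thm:rigid} applies. For 3), the class defined by a second presentation is admissible by 1). By (C3) it is $\TT$-Poisson and has upper cluster algebra $R$. Now apply 2).
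\end{proof}

\section{Proof of Theorem~\ref{thm:B} on isomorphisms and automorphisms}

\subsection{Isomorphisms}
Let $\psi:R'\to R$ be an algebra isomorphism that identifies $D_R$ with $D_{R'}$. The frozen variables are the prime factors of the equations of these divisors, so $\psi$ matches them up to scalars. The class $\psi(\Sigma_{R'})$ is admissible and has upper cluster algebra $R$. By Theorem~\ref{thm:A}, it is equivalent to $\Sigma_R$. Thus, up to scalars and order, $\psi(\by')$ is the extended cluster of a seed of $\Sigma_R$ with matrix $M'\sigma$ for a sign function $\sigma$.

An isomorphism of $\TT$-Poisson algebras matches the homogeneous Poisson prime elements, so it is such a $\psi$. It also preserves Poisson coefficients and weights, and these are unaffected by rescaling. This proves the ``only if'' statements in 1) and 2).

Conversely, suppose that $(\bu,M'\sigma)\in\Sigma_R$ after a re-ordering. The field isomorphism $\by'\mapsto\bu$ commutes with mutations. It therefore maps $R'=\oU(\Sigma_{R'})$ onto $R=\oU(\Sigma_R)$, and frozen variables to frozen variables. If $\by'$ and $\bu$ have the same Poisson coefficients and weights, it is Poisson and $\TT$-equivariant. This proves 1) and 2).
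\hfill$\square$

\subsection{Automorphisms}
By the preceding argument, each $\psi\in G_R$ permutes the cluster variables and the clusters up to scalars.

A rescaling by $c\in H$ fixes all the $\hy_k$, so it multiplies every cluster variable by a scalar. It preserves $R$ and lies in $G_R$. Conversely, if $\psi\in G_R$ rescales $\by$, then the rescaling belongs to $H$ by Lemma~\ref{le:same}. Hence $H$ is the kernel of the action of $G_R$ on the set of lines spanned by the cluster and frozen variables. In particular, $H$ is normal. By (C1), the equations defining $H$ determine each $c_{s(k)}$ from the coordinates of smaller index. So $H\cong(\bk^\times)^{|\fr|}$.

For $\psi\in G_R$, the seed $(\psi(\by),M)$ is rooted, and its class is concordant with $\Sigma_R$. By Theorem~\ref{thm:rigid}, $\psi(\by)$ belongs to the finite set $\mathcal C(\Sigma_R)$ up to order and scalars. There are thus finitely many possibilities for the sequence of lines $(\bk\psi(y_1),\ldots,\bk\psi(y_n))$. Two automorphisms giving the same sequence lie in the same coset of $H$. So $H$ has finite index, which proves 3).
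\hfill$\square$

\begin{remark}
The Jacobian matrix of $\by$ with respect to $(x_1,\ldots,x_n)$ is triangular, with determinant $\prod_{j\in\ex}y_j$. Hence
\[
\Omega_\by=\frac{dx_1\wedge\cdots\wedge dx_n}{\prod_{j\in\fr}y_j}.
\]
If the Poisson structure is generically symplectic, its Pfaffian is a scalar multiple of $\Omega_\by^{-1}$, and $D_R$ is its degeneracy divisor. In that case every Poisson automorphism of $R$, whether or not it respects the torus action, belongs to $G_R$. Likewise, Poisson isomorphic extensions of this kind have mutation equivalent matrices, up to a re-ordering and a sign function.
\hfill$\diamond$
\end{remark}

\begin{thebibliography}{CGGSSS}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[CL1]{CL1} P. Cao and F. Li, \emph{Uniform column sign-coherence and the existence of maximal green sequences}, J. Algebraic Combin. 50 (2019); arXiv:1712.00973.

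\bibitem[CL2]{CL2} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020); arXiv:1803.05281.

\bibitem[CGGSSS]{CGGSSS} R. Casals, P. Galashin, M. Gorsky, L. Shen, M. Sherman-Bennett and J. Simental, \emph{Comparing cluster algebras on braid varieties}, arXiv:2508.03816.

\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel and G. Muller, \emph{Valuative independence and cluster theta reciprocity}, preprint, 2025.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Math. Surveys Monogr. 167, Amer. Math. Soc., 2010.

\bibitem[GY]{GY} K. Goodearl and M. Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, Mem. Amer. Math. Soc. 290 (2023); arXiv:1801.01963.

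\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), 137--175.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[LY]{LY} J. Levitt and M. Yakimov, \emph{Rigidity of quadratic Poisson tori}, preprint, 2016.

\bibitem[LLM]{LLM} Z. Liu, J.-H. Lu and Y. Mi, \emph{Mutation matrices from Poisson CGL extensions}, arXiv:2607.07028.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mu]{Mu} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016), Paper 2.47.

\bibitem[Qin]{Qin} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).

\bibitem[SW]{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021), e66.

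\bibitem[Wu]{Wu} Y. Wu, \emph{Quasi-equivalence of relabeled positroid cluster structures}, arXiv:2609.30637.

\bibitem[Yak]{Yak} M. Yakimov, \emph{Maximal green sequences for quantum and Poisson CGL extensions}, arXiv:2603.14376.

\bibitem[Zho]{Zhou} Y. Zhou, \emph{Cluster structures and subfans in scattering diagrams}, arXiv:1901.04166.

\end{thebibliography}
\end{document}
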